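\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\rd}{\mathrm{d}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}

\title{Gauged Courant sigma models without flatness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the classical master equation of gauged Courant sigma models and of their analogues in all dimensions greater than two. For any target, and any Lie algebroid whose anchor factors through that of the target, we find necessary and sufficient conditions for gauging. They allow curved connections, and require neither a parallel anchor nor an invariant flux. For the standard model we determine all gaugings by an arbitrary QP-manifold, with arbitrary fluxes, and prove that one exists locally if and only if the gauge algebroid is locally of action type. Hence some Dirac structures cannot be gauged with the usual fields. One additional pair of superfields removes this obstruction, and gauges every Dirac structure in every Courant algebroid with an arbitrary connection. Fluxes and boundary terms of the standard model are described by Lie algebroid cohomology.
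\end{abstract}

\section{Introduction}
\noindent
The AKSZ construction \cite{AKSZ} attaches to each Courant algebroid $E\to M$ a three-dimensional topological field theory, the Courant sigma model \cite{IkedaCS,RoyAKSZ}. The choice $E=TM\oplus T^*M$, twisted by a closed $3$-form $H$, gives the standard Courant sigma model (SCSM).

Ikeda \cite{I1} gauged these models by a second algebroid $A\to M$ with anchor $\rho$ and connection $\nabla$. His gauged SCSM satisfies the master equation if and only if
\begin{equation}\label{old}
R=0,\qquad S=0,\qquad \nabla\rho=0,\qquad {}^A\nabla H=0,
\end{equation}
where $R$ is the curvature and $S$ the basic curvature. Similar conditions hold for general $E$. For a Lie algebroid $A$, the fluxes analyzed in \cite{I1} relax only the last condition. The sequel \cite{I2} treats AKSZ models of higher degree, again by imposing flatness. The conditions \eqref{old} are strong. A parallel anchor has locally constant rank, so even the rotations of a plane are excluded.

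Since \eqref{old} refers to one ansatz, it leaves open which algebroids can be gauged at all. In this paper we study that question for QP-manifolds of every degree $n\geq2$. The results are as follows.
\begin{enumerate}
\item Let the target be arbitrary, and let $A$ be a Lie algebroid whose anchor factors through that of the target. Theorem \ref{thm:LA} gives the exact conditions for gauging. The last two conditions of \eqref{old} disappear, and the first two are replaced by weaker ones. They can hold when $A$ has no flat connection.
\item For the standard model, Theorem \ref{thm:all} describes all gaugings by a Courant algebroid, or by any QP-manifold, with unrestricted fluxes. Theorem \ref{thm:rigid} shows that a gauging exists near a point if and only if the structure functions of the gauge algebroid can be made constant there. We give local and global examples which no flux can repair.
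\item With one more pair of superfields, all remaining conditions in the first result disappear (Theorem \ref{thm:aux}). The tensors $R$ and $S$ become couplings in the action. This applies to every Lie algebroid for the standard model, and to every Dirac structure in every Courant algebroid.
\end{enumerate}

Several ingredients are known. Our main tool is twisting by canonical transformations, as in \cite{RoyTwist}. Identities for a sum of two Courant algebroids to be a Courant algebroid were found in \cite{GS}; our second result is about the existence of solutions. Transitive Courant algebroids are described in \cite{CSX}, and are locally trivial \cite[Corollary 5.8]{BBLM}. For a transitive target, the equations of Theorem \ref{thm:LA} are those of a strict covariant adjustment, which arose in curved Yang--Mills--Higgs theory \cite{KS,FJKS}. Their relation to Mackenzie's extension equations \cite{Mac}, and the resulting Lie algebroid on $TM\oplus A$, are due to Fischer \cite{Fischer}. Theorem \ref{thm:rigid} is in the spirit of Blaom's theorem that a Lie algebroid with a flat Cartan connection is locally an action algebroid \cite{Blaom}, but it assumes no flatness and covers Courant and higher algebroids.

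The third result uses the Weil algebra of a Lie algebroid \cite{AC,Mehta} and a version of Kalkman's transformation \cite{Kalkman}. The closest earlier constructions are for Poisson sigma models with regular Lie algebroid symmetry \cite{Zucchini}, and for Courant algebroids with actions of differential graded Lie algebras \cite{BCZ,BC}.

For non-standard targets we do not treat gauge orbits which cross the leaves of $E$, and we treat Courant algebroid gauging only when $E$ is transitive. Integration to groupoids and quantization are not discussed.

Section 2 fixes conventions. Section 3 contains the three results above. Section 4 deals with fluxes and boundaries. Coordinate formulas and one longer calculation are placed in the Appendix.

\paragraph{Notation}
Indices $i,j,k$ refer to $M$, and $a,b,c$ to the fiber of $A$. If $\alpha$ is a differential form and $q^i$ are functions of degree one, $\alpha(q)$ is obtained by substituting $q^i$ for $\rd x^i$. For a tensor $T^c_{ab}$ we write $T(\xi,\xi')^c=T^c_{ab}\xi^a\xi'^b$. Derivatives act from the left.

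\section{Courant sigma models}
Let $(\calM,\Theta_C)$ be a QP-manifold of degree $n\geq2$ over $M$. Thus $\calM$ is nonnegatively graded and has a nondegenerate Poisson bracket of degree $-n$. The function $\Theta_C$ is \emph{homological}: it has degree $n+1$ and $\{\Theta_C,\Theta_C\}=0$. For $n=2$ this is equivalent to a Courant algebroid \cite{Roy}. On a closed oriented manifold $\Sigma$ of dimension $n+1$, the action
\begin{equation}\label{action}
S_{BV}=S_{kin}+\int_{T[1]\Sigma}\Theta_C
\end{equation}
satisfies the classical master equation \cite{AKSZ,RoyAKSZ}. Here coordinates are replaced by superfields, and $S_{kin}$ is induced by the Liouville form. It therefore suffices to construct homological functions.

In our conventions $\{f,-\}$ is a derivation of degree $|f|-n$, and
\[
\{f,g\}=-(-1)^{(|f|-n)(|g|-n)}\{g,f\},\qquad
\{fg,-\}=f\{g,-\}+(-1)^{|f||g|}g\{f,-\}.
\]
The momentum $\pi$ of a coordinate $v$ is normalized by $\{\pi,-\}=\partial/\partial v$. The momentum of $x^i$ is $z_i$, which differs by a sign from that of \cite{I1}. We write $Q=\{\Theta,-\}$, with the same decoration on $Q$ as on $\Theta$.

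The functions of degree one are the sections of a vector bundle $E^*$. The functions
\[
q^i:=Q_Cx^i
\]
are the components of the anchor $\rho_E:E\to TM$. We put $\Delta=\rho_E(E)$, whose rank may vary. For degree reasons $\{x^i,x^j\}=\{x^i,q^j\}=0$. Applying $Q_C$ gives $\{q^i,q^j\}=0$. Also $Q_C\,\alpha(q)=(\rd\alpha)(q)$ for every form $\alpha$.

The standard model has $\calM=T^*[n]T[1]M$. In this case the $q^i$ are coordinates with momenta $p_i$, and
\[
\Theta_C=q^iz_i+H(q),\qquad H\in\Omega^{n+1}(M),\qquad \rd H=0.
\]
We call it the SCSM for every $n$.

We use two constructions. First, let $\tau$ have degree $n$, and suppose that $X=\{\tau,-\}$ is locally nilpotent. Then the \emph{twist} $e^X$ is an automorphism of the Poisson algebra. It preserves homological functions and replaces $Q$ by $e^XQe^{-X}$.

Second, over a chart $U\subset M$, adjoin graded coordinates $v^\alpha$ with momenta $\pi_\alpha$. Let $D$ be a derivation of degree one of $\Omega(U)[v]$ which extends $\rd$. Put
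\[
\Theta'=\Theta_C+(Dv^\alpha)(q)\,\pi_\alpha .
\]
The functions $x,q,v$ Poisson commute. Hence $Q'$ acts on them as $D$ acts on $x,\rd x,v$, and $\frac12\{\Theta',\Theta'\}$ has the form $Z^\alpha(x,q,v)\pi_\alpha$. Taking the bracket with $v^\alpha$ gives $Z^\alpha=Q'^2v^\alpha$. This proves the following formula.

\begin{lemma}\label{lem}
$\frac12\{\Theta',\Theta'\}=(D^2v^\alpha)(q)\,\pi_\alpha$.
\end{lemma}

\section{Gauged Courant sigma models}

\subsection{General Courant sigma models with Lie algebroid gauging}\label{sec:LA}
Let $A\to M$ be a Lie algebroid with anchor $\rho$ and structure functions $C^c_{ab}$. As in \cite{I1}, we enlarge $\calM$ to a graded symplectic manifold $\calN$ by adjoining the coordinates $a^a$ of $A[1]$ and their momenta $w_a$, of degree $n-1$. In a local frame $\calN$ is a product, and changes of frame act by their canonical lifts. Put
\[
r^i=\rho^i_aa^a,\qquad u^i=q^i+r^i,\qquad
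\Theta_A=r^iz_i-\tfrac12C(a,a)^cw_c .
\]
The Lie algebroid differential is given by $\rd_Ax^i=r^i$ and $\rd_Aa=-\frac12C(a,a)$.

Let $\nabla=\rd+\omega$ be a connection on $A$. Replacing $z_i$ by $z^\nabla_i=z_i-\omega^c_{bi}a^bw_c$ turns $\Theta_C$ into a global function $\Theta_C^\nabla$ on $\calN$. The curvature $R$, the $A$-torsion $T$ and the basic curvature $S$ are recalled in Appendix \ref{app:formulas}.

\begin{definition}\label{def:LA}
Let $\zeta\in\Omega^2(M,A)$. A \emph{Lie algebroid gauging with couplings $(\nabla,\zeta)$} is a homological function $\Theta$ on $\calN$ such that
\begin{equation}\label{G}
Qx^i=u^i,\qquad Qa=-\tfrac12C(a,a)-\omega(q)a-\zeta(q).
\end{equation}
\end{definition}
In a chart, \eqref{G} says that $\Theta$ is $\Theta_C^\nabla+\Theta_A-\zeta^c(q)w_c$ plus an arbitrary flux independent of $z$ and $w$. All Lie algebroid gaugings in \cite{I1}, with or without fluxes, have this form with $\zeta=0$.

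A \emph{lift} of the anchor is a $C^\infty(M)$-linear map $e_a\mapsto\psi_a$ from $\Gamma(A)$ to the functions of degree $n-1$ on $\calM$, such that
\begin{equation}\label{lift}
\{\psi_a,q^i\}=\rho^i_a .
\end{equation}
The bracket maps the functions of degree $n-1$ onto $\Gamma(E)$. So a lift exists exactly when $\rho$ factors through $\rho_E$ by a bundle map. This holds for every $A$ if $\rho_E$ is surjective. It also holds for a Dirac subbundle of any Courant algebroid. In this subsection we assume a lift, so that $\rho(A)\subset\Delta$.

We first derive necessary conditions. Following \cite{Fischer}, define
\begin{equation}\label{tilde}
\tilde\nabla_ve=\nabla_ve-\zeta(v,\rho e),\qquad
f(e,e')=-T(e,e')+\zeta(\rho e,\rho e').
\end{equation}
Let $\tilde\omega$ and $\tilde R$ be the connection form and the curvature of $\tilde\nabla$. Substituting $q=u-r$ in \eqref{G} gives $Qa=(Da)(u)$, where
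\[
Da=-\tfrac12f(a,a)-\tilde\omega a-\zeta .
\]
Let $D$ act as $\rd$ on forms. Then
\begin{align}
D^2a&=-\tfrac12(\rd f)(a,a)-f(Da,a)-(\rd\tilde\omega)a+\tilde\omega Da-\rd\zeta\nonumber\\
&=\tfrac12f(f(a,a),a)-\tfrac12(\tilde\nabla f)(a,a)
-\bigl(\tilde Ra-f(\zeta,a)\bigr)-\rd^{\tilde\nabla}\zeta .\label{D2}
\end{align}

Suppose that $\Theta$ is homological. Then $Qu^i=Q^2x^i=0$, and therefore $0=Q^2a=(D^2a)(u)$. This function is the pullback of the tensor \eqref{D2} by the map
\[
E\oplus A\to TM\oplus A,\qquad(\eta,e)\mapsto(\rho_E\eta+\rho e,\ e),
\]
whose image is $\Delta\oplus A$. The four terms in \eqref{D2} have different degrees in $a$, so they vanish separately on $\Delta\oplus A$. In particular,
\begin{equation}\label{new}
\tilde\nabla_vf=0,\qquad
\tilde R(v,v')=f(\zeta(v,v'),-),\qquad
(\rd^{\tilde\nabla}\zeta)(v,v',v'')=0
\end{equation}
for all $x\in M$ and $v,v',v''\in\Delta_x$.

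Conversely, assume \eqref{new}. The substitution $\rd x^i\mapsto r^i$ intertwines $D$ and $\rd_A$, so $(D^2a)(r)=\rd_A^2a=0$. The last three terms of \eqref{D2} vanish under this substitution, because $\rho(A)\subset\Delta$. Hence $f(f(a,a),a)=0$. It follows that $(D^2a)(q)=0$. By Lemma \ref{lem}, the global function
\[
\Theta'=\Theta_C^{\tilde\nabla}-\bigl(\tfrac12f(a,a)+\zeta(q)\bigr)^cw_c
\]
is homological.

Now twist by $X=\{a^a\psi_a,-\}$. This derivation preserves the degree and raises the number of $a$'s minus the number of $w$'s, so it is locally nilpotent. It satisfies
\[
Xx^i=Xa^a=0,\qquad Xq^i=r^i,\qquad Xw_a=-\psi_a .
\]
Thus $\Theta=e^X\Theta'$ has $Qx^i=u^i$ and $Qa=(Da)(u)$, which is \eqref{G}. Modulo $a$, the twist is just the substitution $w\mapsto w-\psi$. We have proved the following theorem.

\begin{theorem}\label{thm:LA}
Let $\calM$ be a QP-manifold of degree $n\geq2$, and let $A$ be a Lie algebroid with a lift $\psi$. A gauging with couplings $(\nabla,\zeta)$ exists if and only if \eqref{new} holds on $\Delta$. In that case $\Theta=e^X\Theta'$ is such a gauging, and
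\[
\Theta|_{a=0}=\Theta_C-\zeta^c(q)(w_c-\psi_c).
\]
For $\zeta=0$, the conditions are $R(v,v')=0$ and $\iota_vS=0$ for all $v,v'\in\Delta$.
\end{theorem}
The last statement follows from $f=-T$ and \eqref{Sdef}. Note that the conditions depend on the target only through $\Delta$. No invariance of $\rho_E$ or of the structure functions of $E$ is needed, in contrast to \cite[Theorem 3.3]{I1}.

The hypothesis of a lift cannot simply be dropped. Take $n=2$, $M=\mathbb R$, $E=M\times\mathbb R^3$ with $\Theta_C=x\eta^1\eta^2\eta^3$, and $A=TM$. Then $\Delta=0$, so \eqref{new} is empty. A gauging with $\Theta|_{a=0}=\Theta_C$ would be $\Theta_C+a(z+\lambda(x,\eta))$. Its master equation is $\eta^1\eta^2\eta^3+x\{\lambda,\eta^1\eta^2\eta^3\}=0$, which fails at $x=0$.

\subsection{Standard Courant sigma models with Lie algebroid gauging}
For the SCSM we have $\Delta=TM$, and every Lie algebroid has the lift $\psi_a=\rho^i_ap_i$. Then $Xz_j=-\partial_j\rho^i_aa^ap_i$, and $X^2$ vanishes on all coordinates. Therefore
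\[
\Theta=u^j(z_j-\partial_j\rho^i_aa^ap_i)+(Qa)^c(w_c-\rho^i_cp_i)+H(u).
\]
The terms of type $aap$ cancel, because $\rho$ preserves brackets. The result is
\begin{align}
\Theta={}&q^iz_i^\nabla+\Theta_A+H(q+r)
-(\partial_j\rho^i_a-\omega^c_{aj}\rho^i_c)\,q^ja^ap_i\nonumber\\
&-\tfrac12\zeta^c_{jk}q^jq^k(w_c-\rho^i_cp_i).\label{explicit}
\end{align}
The action of the gauged model is \eqref{action} on $\calN$ with this function. The coefficient of $qap$ is the quantity $\nabla_j\rho^i_a$ which has to vanish in \eqref{old}. The terms of $H(q+r)-H(q)$ are the contractions of $H$ with $\rho$, which already occur in \cite[Section 4.1]{I1}.

\begin{example}\label{ex:action}
For an action Lie algebroid $M\times\mathfrak g$, take the trivial connection and $\zeta=0$. Then \eqref{new} holds. Thus \eqref{explicit} covers every Lie algebra action and every closed $H$, whether invariant or not.
\end{example}

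\begin{example}
The following geometry is taken from \cite{Fischer}. Let $P$ be a principal $G$-bundle with connection, $N$ a $G$-manifold, and $M=P\times_GN$. Let $A$ be the pullback of $\mathrm{ad}P$ to $M$, acting along the fibers. Let $\nabla$ and $\zeta$ be the pullbacks of the adjoint connection and of the curvature of $P$. Since $\rho$ is vertical, $\tilde\nabla=\nabla$ and $f$ is the fiberwise bracket. So \eqref{new} reduces to the usual identities of a principal connection.

For the Hopf bundle $S^7\to S^4$ and $N=\mathbb C^2$, the real Pontryagin class $p_1(A)$ is nonzero. Hence \eqref{explicit} is homological, although no connection on $A$ has $R=0$.
\end{example}

\subsection{Standard Courant sigma models with Courant algebroid gauging}\label{sec:CA}
We now allow an arbitrary gauge sector and arbitrary fluxes. Let $(\calF,\Theta_\calF)$ be a QP-manifold of degree $n$ over $M$. Take Darboux coordinates $(x,z,y)$, in which the $y$'s have degrees $1,\dots,n-1$ and constant brackets. Then
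\[
\Theta_\calF=r^iz_i+K(x,y),\qquad r^i=Q_\calF x^i,\qquad\{r^i,r^j\}=0 .
\]
For $n=2$ this is a Courant algebroid $F$. A Lie algebroid gives $\calF=T^*[n]A[1]$ with $\Theta_\calF=\Theta_A$.

Let $\calN$ be obtained from $\calF$ by adjoining the coordinates $q^i$ of $T[1]M$ and their momenta $p_i$. Again put $u=q+r$.

\begin{definition}\label{def:CA}
A \emph{gauging of the SCSM by $\calF$} is a homological function $\Theta$ on $\calN$ with $Qx^i=u^i$ and $\Theta|_{q=p=0}=\Theta_\calF$.
\end{definition}
Thus every term which is independent of $z$ and contains $q$ or $p$ is left free.

Put $X=\{r^ip_i,-\}$. It raises the number of $p$'s minus the number of $q$'s at fixed degree, so it is locally nilpotent. It annihilates $x$, $p$ and $r$, and $Xq=r$. Modulo $p$, the twist $e^X$ is the substitution $q\mapsto u$.

Let $\Theta'=e^{-X}\Theta$. The condition $Qx=u$ is equivalent to $Q'x=q$. This means $\Theta'=q^iz_i+\Phi$ with $\Phi$ independent of $z$. If $\Theta$ is homological, then
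\[
0=Q'^2x^i=\{\Theta',q^i\}=\pm\,\partial\Phi/\partial p_i ,
\]
so $\Phi=\Phi(x,q,y)$. On such functions $\{q^iz_i,-\}$ acts as $\rd=q^i\partial_i$. Finally, $\Theta|_{p=0}=u^iz_i+\Phi(x,u,y)$. This gives the following description.

\begin{theorem}\label{thm:all}
The gaugings of the SCSM by $\calF$ are exactly the functions which in each chart have the form $\Theta=e^X\bigl(q^iz_i+\Phi(x,q,y)\bigr)$, where
\begin{equation}\label{MC}
\rd\Phi+\tfrac12\{\Phi,\Phi\}=0,\qquad\Phi(x,r,y)=K(x,y).
\end{equation}
\end{theorem}

For $n=2$, write $\Phi=f+\omega+\zeta+H$, with terms of order $0,1,2,3$ in $q$. Then $\omega$ defines a metric connection $\nabla=\rd+\{\omega,-\}$ on $F$, with curvature $R=\rd\omega+\frac12\{\omega,\omega\}$ and torsion $T=K-\omega(r)$. The other terms are tensors. The equations \eqref{MC} become
\begin{gather}
f=T-\zeta(r)-H(r),\label{fT}\\
\{f,f\}=0,\quad\nabla f=0,\quad R+\{f,\zeta\}=0,\quad
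\rd^\nabla\zeta=0,\quad\rd H+\tfrac12\{\zeta,\zeta\}=0.\label{five}
\end{gather}
The equations \eqref{five} are the structure equations of a transitive Courant algebroid \cite{CSX}. The gauge algebroid enters only through \eqref{fT}, and there is no condition $\nabla\rho=0$.

These gaugings extend to every transitive Courant algebroid $E$. An isotropic splitting of the anchor gives $E=TM\oplus T^*M\oplus E_0$ and $\Theta_C=q^iz_i+\Phi_E(x,q,\chi)$, where $\chi$ are coordinates of $E_0[1]$ \cite{CSX}. Both $\Phi$ and $\Phi_E$ solve the first equation of \eqref{MC}, and $\{\Phi,\Phi_E\}=0$. Hence $e^X(q^iz_i+\Phi+\Phi_E)$ is homological, which proves the next statement.

\begin{corollary}
If $\Theta$ is a gauging of the SCSM by $F$, then $\Theta+\Phi_E(x,u,\chi)$ is homological for every transitive Courant algebroid $E$.
\end{corollary}
Here the gauge sector acquires the flux $\Phi_E(x,r,0)$, of the type called $H^{(0)}$ in \cite{I1}.

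\subsection{Obstructions to gauging}
We now decide when \eqref{MC} has a local solution. We say that $\calF$ is of \emph{action type} near $x_0\in M$ if it has Darboux coordinates there in which $K$ does not depend on $x$. For $n=2$, this means that $F$ is locally an action Courant algebroid $U\times\mathfrak d$ of a quadratic Lie algebra $\mathfrak d$, in the sense of \cite{LM}.

If $K=K(y)$, then $\{\Theta_\calF,\Theta_\calF\}=0$ at $z=0$ gives $\{K,K\}=0$. So $\Phi=K$ solves \eqref{MC}. For the converse, let $\Theta$ be any gauging over a coordinate ball $U$ centered at $x_0=0$. We proceed in three steps.

\paragraph{Step 1: $\Theta|_{q=0}=\Theta_\calF$.}
Write $\Theta|_{q=0}=\Theta_\calF+\Psi(x,y,p)$, with $\Psi|_{p=0}=0$. The equation $Q^2x^i=0$ reads $\{q^i+r^i,\Theta\}=0$. Both $\{q^i,-\}$ and $\{r^i,-\}$ annihilate $q$, so we may set $q=0$. Since $\{r^i,\Theta_\calF\}=\pm Q_\calF^2x^i=0$, we obtain
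\[
\pm\,\partial\Psi/\partial p_i+\{r^i,\Psi\}=0 .
\]
The operator $\{r^i,-\}$ preserves the order in $p$. If $\Psi\neq0$, its part of lowest order in $p$ is therefore annihilated by every $\partial/\partial p_i$. This is impossible, since that order is positive. Hence $\Psi=0$.

\paragraph{Step 2: a normal form for $\Theta$.}
Let $\Phi$ be as in Theorem \ref{thm:all}. For $t\in[0,1]$ put
\[
\Theta_t=q^iz_i+\Phi(tx,tq,y),\qquad
\lambda_t=x^i\,\frac{\partial\Phi}{\partial q^i}(tx,tq,y).
\]
The operator $\iota=x^i\partial/\partial q^i$ is an odd derivation of the bracket of functions of $(x,q,y)$. So $\iota\{\Phi,\Phi\}=-2\{\Phi,\iota\Phi\}$, and \eqref{MC} gives
\[
\Bigl(x^i\frac{\partial}{\partial x^i}+q^i\frac{\partial}{\partial q^i}\Bigr)\Phi
=\rd\iota\Phi+\iota\rd\Phi=\rd\iota\Phi+\{\Phi,\iota\Phi\}.
\]
Rescaling $(x,q)$ by $t$ and dividing by $t$, we find
\[
\dot\Theta_t=\{\Theta_t,\lambda_t\}=-\{\lambda_t,\Theta_t\}.
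\]

The derivation $\{\lambda_t,-\}$ has degree zero and is $C^\infty(U)$-linear. The functions of a given degree form a free $C^\infty(U)$-module of finite rank. Hence
\[
\dot g_t=-\{\lambda_t,-\}\circ g_t,\qquad g_0=\mathrm{id},
\]
is a linear ordinary differential equation in each degree, with $x$ as a parameter. Its solution exists on $[0,1]$ and consists of Poisson automorphisms which fix $x$ and $q$. By uniqueness, $g_t\Theta_0=\Theta_t$. Moreover $\lambda_t$ vanishes at $x=0$, and brackets of $z$-independent functions contain no $x$-derivatives. Therefore $g_1p_i=p_i$ at $x=0$.

Denote the image of a coordinate under $e^Xg_1$ by a bar. Then $\bar x=x$ and $\bar q=u$. We have obtained Darboux coordinates $(x,\bar z,u,\bar p,\bar y)$ on $\calN$ with
\begin{equation}\label{normal}
\Theta=u^i\bar z_i+\Phi(0,0,\bar y),\qquad\bar p_i=p_i\ \text{ at }x=0 .
\end{equation}

\paragraph{Step 3: a common slice.}
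By \eqref{normal}, the functions $(x,z,y,q,\bar p)$ are coordinates near $x_0$. Consider the submanifold
\[
\mathcal S=\{q=0,\ \bar p=0\},
\]
on which $(x,z,y)$ are coordinates. Since $q$ vanishes on $\mathcal S$, the symplectic form of $\calN$ restricts to that of $\calF$. By Step 1, $\Theta$ restricts to $\Theta_\calF$. Thus $\mathcal S\cong\calF$ as QP-manifolds near $x_0$.

Since $\bar p$ also vanishes on $\mathcal S$, the same restricted form equals the constant Darboux form in $(x,\bar z,\bar y)$. It is nondegenerate, so these functions are Darboux coordinates on $\calF$. Restricting \eqref{normal} to $\mathcal S$ gives
\begin{equation}\label{const}
\Theta_\calF=r^i\bar z_i+\Phi(0,0,\bar y).
\end{equation}
This completes the proof of the following theorem.

\begin{theorem}\label{thm:rigid}
A QP-manifold of degree $n\geq2$ gauges the SCSM near a point, with some choice of fluxes, if and only if it is of action type near that point. In particular, a Courant algebroid gauges the SCSM locally if and only if it is locally an action Courant algebroid.
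\end{theorem}

There is a version for Definition \ref{def:LA}. Suppose that \eqref{new} holds on $TM$, and apply the three steps to \eqref{explicit} with $H=0$. The functions $\Theta$, $r^ip_i$ and $\lambda_t$ are then linear in the momenta $z,p,w$. So $e^Xg_1$ preserves the order in the momenta. Hence $\bar a|_{q=0}$ is a function of $(x,a)$ alone. It equals $a$ at $x_0$, so it is a local coframe of $A$. By \eqref{const} it satisfies $\rd_A\bar a=-\frac12f_{x_0}(\bar a,\bar a)$, with constant coefficients. Together with Theorem \ref{thm:LA} and Example \ref{ex:action}, this proves the following.

\begin{corollary}
Suppose that $\rho_E$ is surjective. A Lie algebroid gauging by $A$ exists near a point if and only if $A$ is an action Lie algebroid near that point.
\end{corollary}
In particular, a Lie algebroid with a strict covariant adjustment is locally an action Lie algebroid. For local flattening of adjustments on Lie algebra bundles and tangent algebroids, see \cite{FJKS} and references therein.

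In the next two examples $n=2$, the gauge sector is $T^*[2]A[1]$, and all fluxes of Definition \ref{def:CA} are allowed. In both, $A$ is a Dirac subbundle of $TM\oplus T^*M$.

\begin{example}[A local obstruction]\label{ex:local}
Let $\pi$ be a Poisson structure which vanishes at $x_0=0$ to finite order $k\geq2$, for instance $(x_1^2+x_2^2)\,\partial_1\wedge\partial_2$. Let $A=T^*M$. The coefficients of $r$ are $O(|x|^k)$. Those of $K$ are $\pm\partial_l\pi^{ij}$, so $K$ vanishes to order exactly $k-1$.

If a gauging existed, \eqref{fT} would give $f=K+O(|x|^k)$, and in particular $f(0)=0$. Since $f$ is parallel, it would vanish near $0$. Then $K=O(|x|^k)$, a contradiction.
\end{example}

\begin{example}[A global obstruction]\label{ex:global}
The Lie algebroid $A=TS^2$ is locally of action type. Suppose that it gauges the SCSM on all of $S^2$. The bundle $F=TS^2\oplus T^*S^2$ is oriented and has rank four. If $f\neq0$, its Hodge dual is a nonzero parallel section $s$ of $F$. If $f=0$, then $R=0$ by \eqref{five}, and such a section exists because $S^2$ is simply connected.

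Decompose $F=V_+\oplus V_-$ orthogonally into positive and negative definite subbundles, each isomorphic to $TS^2$. The function $\langle s,s\rangle$ is constant. If it is nonnegative, the $V_+$-component of $s$ has no zero. Otherwise the $V_-$-component has no zero. Both are impossible on $S^2$.
\end{example}

When $A$ has rank two there is no flux $H^{(0)}\in\Gamma(\wedge^3A^*)$, so on surfaces that deformation of the gauge sector does not help either.

\subsection{General Courant sigma models with auxiliary fields}
To go beyond Theorem \ref{thm:rigid}, one must change the field content. We return to the setting of Section \ref{sec:LA}, with an arbitrary target $\calM$, Lie algebroid $A$ and connection $\nabla$. Let $\widehat\calN$ be obtained from $\calN$ by adjoining the coordinates $\phi^a$ of $A[2]$ and their momenta $b_a$, of degree $n-2$. For $n=2$ we use functions polynomial in $b$. We assign weight $1$ to $a,\phi$ and weight $-1$ to $w,b$.

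We look for a homological function $\widehat\Theta$ with
\begin{equation}\label{Ghat}
\widehat Qx^i=u^i,\qquad
\widehat Qa=\phi-\tfrac12C(a,a)-\omega(q)a,\qquad
\widehat\Theta|_{a=\phi=0}=\Theta_C .
\end{equation}
Suppose that one exists. Differentiate $0=\widehat Q^2x^i=\widehat Qq^i+\widehat Qr^i$ with respect to $\phi^a$, and set $a=w=\phi=b=0$. The result is \eqref{lift}, where $\psi_a$ is the restriction of $-\partial\widehat\Theta/\partial\phi^a$. So a lift is necessary.

Conversely, let $\psi$ be a lift. Define a derivation extending $\rd$ by
\[
Da=\phi-\omega a,\qquad D\phi=Ra-\omega\phi .
\]
Then $D^2a=(R-\rd\omega-\omega\wedge\omega)a=0$, and so $D^2\phi=D^2(Da+\omega a)=0$. By Lemma \ref{lem},
\[
\Theta_0=\Theta_C+\bigl(\phi-\omega(q)a\bigr)^cw_c+\bigl(R(q)a-\omega(q)\phi\bigr)^cb_c
\]
is homological. It is global, because the terms containing $\omega$ combine with $q^iz_i$ into the covariant momentum. Put
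\[
\widehat\tau=a^a\psi_a+\tfrac12T(a,a)^cb_c,\qquad
\widehat X=\{\widehat\tau,-\},\qquad
\widehat\Theta=e^{\widehat X}\Theta_0 .
\]
The derivation $\widehat X$ raises the weight at fixed degree, so it is locally nilpotent. It annihilates $x$, $a$ and $b$, and it satisfies $\widehat Xq=r$ and $\widehat X\phi=\frac12T(a,a)$. Hence $\widehat Qx=u$. By \eqref{Tdef},
\[
\widehat Qa=\phi+\tfrac12T(a,a)-\omega(u)a=\phi-\tfrac12C(a,a)-\omega(q)a .
\]
Terms of positive weight vanish at $a=\phi=0$, so the last condition of \eqref{Ghat} holds as well.

It remains to compute $\widehat Q\phi$. Let $\phi'=e^{-\widehat X}\phi=\phi-\frac12T(a,a)$. Then
\[
Q_0\phi'=R(q)a-\omega(q)\phi'-\tfrac12q^i(\nabla_iT)(a,a)-T(\phi,a).
\]
Applying $e^{\widehat X}$ gives
\[
\widehat Q\phi=R(u)a-\omega(u)\phi-\tfrac12u^i(\nabla_iT)(a,a)-T(\phi,a)-\tfrac12T(T(a,a),a).
\]
The terms cubic in $a$ cancel by the Bianchi identity \eqref{Bianchi}. The terms of type $qaa$ combine into $S$ by \eqref{Sdef}. Thus
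\begin{equation}\label{Qphi}
\widehat Q\phi^c=\tfrac12R^c_{ija}q^iq^ja^a-\tfrac12S^c_{iab}q^ia^aa^b
-\omega^c_{ai}u^i\phi^a-T^c_{ab}\phi^aa^b .
\end{equation}
This proves part (i) of the following theorem. Part (ii) is proved in Appendix \ref{app:split}. In it, $[\psi,\psi']=\{Q_C\psi,\psi'\}$ is the derived bracket, which for $n=2$ is the Dorfman bracket.

\begin{theorem}\label{thm:aux}
Let $\calM$ be a QP-manifold of degree $n\geq2$, let $A$ be a Lie algebroid, and let $\nabla$ be any connection on $A$.
\begin{enumerate}
\item[(i)] A homological function on $\widehat\calN$ satisfying \eqref{Ghat} exists if and only if $\rho$ factors through $\rho_E$. In that case $\widehat\Theta=e^{\widehat X}\Theta_0$ is one, and it satisfies \eqref{Qphi}.
\item[(ii)] Suppose that $\{\psi_a,\psi_b\}=0$ and $[\psi_a,\psi_b]=C^c_{ab}\psi_c$, as for the inclusion of a Dirac subbundle. Then $\widehat\Theta=\Theta_0+\Theta_1$, where $\Theta_0$ and $\Theta_1=\widehat X\Theta_0$ are commuting homological functions of weights $0$ and $1$.
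\end{enumerate}
\end{theorem}

As usual for Weil models, $\widehat\Theta$ is a canonical transform of the original model extended by contractible pairs. In (ii), the symmetry is recorded by the BRST charge $\Theta_1$.

For the SCSM, $\widehat\Theta-H(u)$ is linear in the momenta, so it is determined by $\widehat Qx$, $\widehat Qa$, $\widehat Q\phi$ and $\widehat Qu=0$. Let $\Theta$ denote the expression \eqref{explicit} with $\zeta=0$. Then
\[
\widehat\Theta=\Theta+\phi^c(w_c-\rho^i_cp_i)+(\widehat Q\phi^c)\,b_c .
\]
The resulting action satisfies the master equation for every $A$, every $\nabla$ and every closed $H$. This includes Examples \ref{ex:local} and \ref{ex:global}.

Formula \eqref{Qphi} also explains the flatness conditions of \cite{I1}. The submanifold $\phi=0$ is $\widehat Q$-invariant if and only if $R$ and $S$ vanish on $\Delta$. So flatness is exactly the condition for the auxiliary field to be consistently set to zero.

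\section{SCSMs with fluxes and boundaries}
In this section we consider the SCSM with Lie algebroid gauging and no auxiliary fields. Let $(\nabla,\zeta)$ satisfy \eqref{new}, and let $\Theta_L$ be \eqref{explicit} with $H=0$. Since $\Theta_L$ is linear in the momenta, $\rd_L=\{\Theta_L,-\}$ preserves the functions of $(x,q,a)$. These form $\Gamma(\wedge^\bullet L^*)$ with $L=TM\oplus A$. Thus $L$ is a Lie algebroid, the one constructed in \cite{Fischer}.

\subsection{Introduction of fluxes}
Let $\Theta$ be any gauging with couplings $(\nabla,\zeta)$, and put $\calH=\Theta-\Theta_L$. By \eqref{G}, $\calH$ commutes with $x$ and $a$. It also commutes with $u$, since $Qu=Q^2x=0$ for both functions. Hence it commutes with $q$, and so $\calH\in\Gamma(\wedge^{n+1}L^*)$. For such $\calH$, the master equation of $\Theta_L+\calH$ is $\rd_L\calH=0$. For $\mu\in\Gamma(\wedge^nL^*)$ we have
\begin{equation}\label{mu}
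e^{\{\mu,-\}}\Theta=\Theta_L+\calH-\rd_L\mu .
\end{equation}

The form of $Qa$ in \eqref{G} is in fact forced by a weaker assumption. Let $\Theta$ be homological and at most linear in $w$, and suppose that
\begin{equation}\label{weak}
Qx=u,\qquad\Theta|_{q=p=0}=\Theta_A+H^{(0)}(x,a).
\end{equation}
As in Section \ref{sec:CA}, $e^{-X}\Theta=q^iz_i+\Phi(x,q,a,w)$. Here $\Phi$ is again at most linear in $w$, since $X$ does not raise the order in $w$. So $Qa=e^X\{\Phi,a\}$ is a quadratic expression in $q$ and $a$, equal to $-\frac12C(a,a)$ at $q=0$. By the Leibniz rule, its other coefficients define a connection and an $A$-valued $2$-form. For $n\geq4$, linearity in $w$ is automatic, because $2(n-1)>n+1$. We summarize.

\begin{theorem}
The homological functions which satisfy \eqref{weak} and are at most linear in $w$ are exactly the functions $\Theta_L+\calH$, where $(\nabla,\zeta)$ satisfies \eqref{new} and $\calH\in\Gamma(\wedge^{n+1}L^*)$ is $\rd_L$-closed. For fixed $(\nabla,\zeta)$, they are classified up to the twists \eqref{mu} by $H^{n+1}(L)$. For $n\geq4$ there are no other homological functions satisfying \eqref{weak}.
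\end{theorem}

\subsection{SCSMs with boundaries}
Now let $\partial\Sigma\neq\emptyset$. As in \cite{I1}, we impose $z=p=w=0$ on the boundary, and add a boundary term given by $\mu\in\Gamma(\wedge^nL^*)$. The consistency condition for such a term is that $e^{\{\mu,-\}}\Theta$ vanish on the boundary Lagrangian submanifold \cite{IX}; this fixes our sign convention for $\mu$. Since $\Theta_L$ vanishes there, \eqref{mu} gives the following result.

\begin{theorem}
The boundary term $\mu$ is consistent with $\Theta_L+\calH$ if and only if $\rd_L\mu=\calH$. Such a term exists if and only if $[\calH]=0$ in $H^{n+1}(L)$. In that case the consistent terms modulo exact ones form an affine space over $H^n(L)$.
\end{theorem}

For $\zeta=0$, the operator $\rd_L$ is the sum of two parts, which add zero and one factor of $a$. For $n=2$ the components of $\rd_L\calH=0$ and $\rd_L\mu=\calH$ are then, up to sign conventions, the flux and boundary equations of \cite[Theorems 4.1 and 4.2]{I1}, now without the assumption $\nabla\rho=0$. For Lie algebra actions, the cohomological description is that of homotopy moment maps in \cite{FLZ,RW}.

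For $\zeta\neq0$ there is a third part, which removes a factor of $a$. As a consequence, $H$ need no longer be exact, as it must be in \cite[Theorem 4.2]{I1}.

\begin{example}
Let $n=2$, $M=T^3$ and $H=\rd x^1\wedge\rd x^2\wedge\rd x^3$. Let $A=M\times\mathbb R$ act by $\partial_3$. Take the trivial connection and $\zeta=\rd x^1\wedge\rd x^2$. Then \eqref{new} holds, and $\rd_La=-q^1q^2$. The boundary term $\mu=-aq^3=-au^3$ satisfies $\rd_L\mu=q^1q^2u^3=H(u)$, although $[H]\neq0$.
\end{example}

\appendix

\section{Local coordinate expressions}\label{app:formulas}
We write $[e_a,e_b]=C^c_{ab}e_c$, $\nabla e_b=\omega^c_{bi}\rd x^i\otimes e_c$ and $R=\rd\omega+\omega\wedge\omega$. The $A$-torsion is $T(e,e')=\nabla_{\rho e}e'-\nabla_{\rho e'}e-[e,e']$. Equivalently,
\begin{equation}\label{Tdef}
\tfrac12T(a,a)=\omega(r)a-\tfrac12C(a,a)=\omega(r)a+\rd_Aa .
\end{equation}
The basic curvature is
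\begin{equation}\label{Sdef}
S^c_{iab}=\nabla_iT^c_{ab}+\rho^j_bR^c_{ija}-\rho^j_aR^c_{ijb}.
\end{equation}
For $T$, and for any tensor of the same type,
\[
(\nabla T)(a,a)=(\rd T)(a,a)+\omega\,T(a,a)-2T(\omega a,a).
\]
Applying $\rd_A$ to \eqref{Tdef}, and eliminating $\rd_Aa$ by \eqref{Tdef}, gives the first Bianchi identity
\begin{equation}\label{Bianchi}
R(r)a=\tfrac12r^i(\nabla_iT)(a,a)+\tfrac12T(T(a,a),a).
\end{equation}

\section{Gauging by Dirac structures}\label{app:split}
We prove Theorem \ref{thm:aux}(ii). It is enough to show that $\widehat X^2\Theta_0=0$. Indeed, then $\widehat\Theta=\Theta_0+\Theta_1$, and the three terms of the master equation have different weights.

The claim is local. In a frame, put $\gamma=(\omega(q)a)^cb_c$ and $G=\{\gamma,-\}$. Then $G$ annihilates $x,q,a,b$, and $G\phi=\omega(q)a$. Its third power vanishes on all coordinates, so $e^G$ is defined.

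The function $e^G\Theta_0$ is again of the form in Lemma \ref{lem}. Its differential sends $a$ to $e^G(\phi-\omega(q)a)=\phi$, and hence sends $\phi$ to $0$. Also $G\widehat\tau=-\widehat X\gamma=-(\omega(r)a)^cb_c$, and $G^2\widehat\tau=0$. By \eqref{Tdef}, after applying $e^G$ we may therefore assume
\[
\Theta_0=\Theta_C+\phi^aw_a,\qquad
\widehat\tau=a^a\psi_a-\tfrac12C(a,a)^cb_c .
\]
Now $Q_0a=\phi$ and $Q_0b=-w$. So
\begin{align*}
\Theta_1=-Q_0\widehat\tau={}&a^aQ_C\psi_a-\phi^a\psi_a-\tfrac12C(a,a)^cw_c\\
&+\bigl(\tfrac12q^i\partial_iC(a,a)+C(\phi,a)\bigr)^cb_c .
\end{align*}
Applying $Q_C$ to $\{\psi_a,x^i\}=0$ gives $\{Q_C\psi_a,x^i\}=\rho^i_a$. Hence, besides $\widehat Xq=r$, we have
\begin{align*}
\widehat X\phi&=-\tfrac12C(a,a),&
\widehat Xw_a&=-\psi_a+C^c_{ab}a^bb_c,\\
\widehat X\psi_a&=a^b\{\psi_a,\psi_b\},&
\widehat XQ_C\psi_a&=-a^b[\psi_a,\psi_b]+\tfrac12\rho^i_a\partial_iC(a,a)^cb_c .
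\end{align*}
Substituting these into $\widehat X\Theta_1$, we obtain
\begin{align*}
\widehat X^2\Theta_0={}&a^aa^b\bigl(C^c_{ab}\psi_c-[\psi_a,\psi_b]\bigr)-\phi^aa^b\{\psi_a,\psi_b\}\\
&+\bigl(r^i\partial_iC(a,a)-C(C(a,a),a)\bigr)^cb_c .
\end{align*}
The first line vanishes by the hypotheses. The second line equals $-2(\rd_A^2a)^cb_c=0$. This completes the proof.

\end{document}
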